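# THE LEVI PROBLEM FOR ARBITRARY DOMAINS IN p-CONVEX AND CALIBRATED GEOMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson showed, for integer $p$, that a bounded, smoothly bounded, locally $p$-convex domain in $\mathbf R^n$ is $p$-convex. We prove this for every open set and every real $p\in[1,n]$, in any strictly $p$-convex riemannian manifold, and also for unramified domains over such a manifold. The same theorem holds in special Lagrangian, associative, coassociative and Cayley geometry. In $\mathbf R^n$ it holds for every convex cone subequation whose symmetry group is transitive on the sphere. For quaternionic lines it holds on strictly convex quaternion-Kähler manifolds of non-negative scalar curvature, and it fails on a locally symmetric one of negative curvature.

**TABLE OF CONTENTS**

1. Introduction.
2. Isotropic Plurisubharmonicity.
3. Global, Local, and Weak Boundary Convexity.
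4. The Distance to a Concave Set.
5. Solutions of the Levi Problem.
6. Two Counterexamples.

## 1. Introduction.

Fix a real number $p$ with $1\le p\le n$. A smooth function on a riemannian $n$-manifold $X$ is *$p$-plurisubharmonic* if the ordered eigenvalues of its hessian satisfy
$$\lambda_1+\cdots+\lambda_{[p]}+(p-[p])\lambda_{[p]+1}\ \ge\ 0 .$$
The manifold is *$p$-convex* if it has an exhaustion function of this kind, and *strictly $p$-convex* if the inequality can be made strict everywhere. The *core* of $X$ is the set of points at which no smooth $p$-plurisubharmonic function on $X$ is strict. An open set $\Omega\subset X$ is *locally $p$-convex* if $\partial\Omega$ is covered by open sets $U$ with $\Omega\cap U$ $p$-convex. The Levi problem asks whether $\Omega$ must then be $p$-convex.

Harvey and Lawson [HL₄, Theorem 3.7] proved that it must when $p$ is an integer and $\Omega\subset\subset\mathbf R^n$ has smooth boundary. In Remark 3.21 they asked whether their first step, from local convexity to boundary convexity, holds for real $p$. Their theorem was extended to unbounded domains with $C^2$ boundary in [ADFL]. For bounded smooth domains, bounded exhaustions were constructed in [JLY] and $p$-plurisubharmonic defining functions in [F]. All these results are euclidean and use the second fundamental form of $\partial\Omega$. Our first theorem makes no assumption on the open set.

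**Theorem 5.1.** *For every real $p\in[1,n]$, each locally $p$-convex open set $\Omega\subset\mathbf R^n$ is $p$-convex. If $p\le n-1$, an open set $\Omega\ne\mathbf R^n$ is $p$-convex if and only if $-\log\operatorname{dist}(\cdot,\partial\Omega)$ is $p$-plurisubharmonic on all of $\Omega$ in the viscosity sense.*

Strictly $p$-convex manifolds play the role of Stein manifolds, so one wants the counterpart of the Docquier–Grauert theorem [DG]. It holds with no condition of curvature or completeness.

**Theorem 5.2(a).** *Let $X$ be $p$-convex, and let $\Omega\subset X$ be a locally $p$-convex open set whose boundary misses the core of $X$. Then $\Omega$ is $p$-convex. In particular, every locally $p$-convex open subset of a strictly $p$-convex manifold is strictly $p$-convex.*

The condition on the core can be dropped exactly when $p>n-1$ (Theorem 5.2(d) and Example 6.1). Unramified domains over $X$ are treated in Theorem 5.4.

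In [HL₃, §5] Harvey and Lawson posed the Levi problem for an arbitrary family of planes, and noted that it fails for the horizontal lines in $\mathbf R^2$. Call a geometry *isotropic* if its group of orthogonal symmetries is transitive on the unit sphere.

**Theorem 5.3.** *Let $X$ be strictly $F$-convex. Every locally $F$-convex open subset of $X$ is strictly $F$-convex in each of the following cases.*

(a) *$X=\mathbf R^n$, and $F$ is any isotropic convex cone subequation.*

(b) *$X$ is arbitrary, and $F$ is an $\mathrm O(n)$-invariant convex cone subequation, or is defined by the complex $k$-planes or by the Lagrangian, special Lagrangian, associative, coassociative or Cayley planes.*

(c) *$X$ is quaternion-Kähler with scalar curvature $\ge0$ (for example hyperkähler), and $F$ is defined by the quaternionic lines.*

It is natural to expect (b) for all isotropic geometries. This is false.

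**Theorem 6.2.** *For the geometry of quaternionic lines there is a strictly convex manifold, locally isometric to the quaternionic hyperbolic plane, which contains a locally convex domain that is not convex.*

Several ideas below are borrowed. The use of boundary distance and the treatment of unramified domains go back to Oka [O]. Curvature estimates for the distance on Kähler manifolds are due to Takeuchi [T] and Elencwajg [E], and multiplying it by a weight is a device of Diederich and Fornaess [DF]. The case of complex lines on a Kähler manifold is classical. Sha [Sh] and Wu [W] treated smooth $p$-convex boundaries under curvature hypotheses. For $p=n-1$, non-smooth mean convex domains and their regularization were studied by Gromov [G]. We replace the second fundamental form by the doubling of variables familiar from viscosity theory [CIL], and we smooth by Richberg's method [R]. What allows arbitrary curvature in Theorem 5.3(b) is the constant $\sqrt2$ in inequality (2.3).

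## 2. Isotropic Plurisubharmonicity.

### Euclidean Space.

Let $n\geq2$, and let $G\subset \mathrm O(n)$ be a closed subgroup acting transitively on the unit sphere.

**Definition 2.1.** An **isotropic convex cone subequation** is a set
$$\mathbf F=\{H\in \mathrm{Sym}^2(\mathbf R^n):\langle A,H\rangle\ge0\ \text{ for all }A\in\Sigma\},$$
where $\Sigma$ is a non-empty, compact, $G$-invariant set of non-negative symmetric matrices of trace one.

By duality, every proper closed convex $G$-invariant cone containing the non-negative matrices has this form.

We work with square roots of the elements of $\Sigma$. For a linear map $\sigma$ defined on $\mathbf R^n$, let $|\sigma|$ be its Hilbert–Schmidt norm, and put
$$\operatorname{tr}_\sigma H=\sum_i H(\sigma e_i,\sigma e_i)=\langle\sigma\sigma^t,H\rangle .$$
Set
$$\mathbf S=\{\sigma\in\mathrm{End}(\mathbf R^n):\sigma\sigma^t\in\Sigma\},\qquad \mathbf S(\nu)=\{\sigma\in\mathbf S:\sigma^t\nu=0\}\quad(\nu\ne0).$$
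Elements of $\mathbf S$ have norm one, and $\mathbf S(\nu)$ consists of those with image in $\nu^\perp$.

The orbit map from $G$ to the sphere has smooth local sections. Hence there is $C_0$ such that any unit vectors $\mu,\nu$ satisfy $\nu=g\mu$ for some $g\in G$ with $\|g-I\|\le C_0|\mu-\nu|$. Therefore
$$\operatorname{dist}(\sigma,\mathbf S(\nu))\le C_0|\mu-\nu|\qquad\text{for all }\sigma\in\mathbf S(\mu).\tag{2.1}$$
By compactness and transitivity, for each $\alpha>0$ there is $\beta>0$ such that
$$\sigma\in\mathbf S,\ \ |\mu|=1,\ \ |\sigma^t\mu|<\beta\quad\Longrightarrow\quad|\sigma-\sigma_0|<\alpha\ \text{ for some }\sigma_0\in\mathbf S(\mu).\tag{2.2}$$

**Example 2.2.** The cone $\mathcal P_p$ which defines $p$-plurisubharmonicity is obtained by taking $G=\mathrm O(n)$ and letting $\Sigma$ be the orbit of
$$\tfrac1p\operatorname{diag}(1,\dots,1,p-[p],0,\dots,0)\qquad([p]\text{ ones}).$$
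Here $\mathbf S(\nu)$ is empty exactly when $p>n-1$. A compact $G$-invariant family of real $k$-planes $W$ gives $\Sigma=\{\frac1kP_W\}$, where $P_W$ is orthogonal projection. For calibrated planes this is the plurisubharmonicity of [HL₂], and for quaternionic lines it is that of [A].

**Definition 2.3.** $\mathbf F$ is of **logarithmic type** if there is $C_1$ such that
$$\operatorname{dist}(\sigma,\mathbf S(\nu))\ \le\ \sqrt2\,|\sigma^t\nu|+C_1|\mu-\nu|^2\tag{2.3}$$
for all unit vectors $\mu,\nu$ and all $\sigma\in\mathbf S(\mu)$.

**Proposition 2.4.** (a) *If $G=\mathrm O(n)$, then (2.3) holds with $C_1=0$.*

(b) *The geometries of complex planes of a given dimension, and of Lagrangian, special Lagrangian, associative, coassociative and Cayley planes, are of logarithmic type.*

The groups in (b) are $\mathrm U(l)$, $\mathrm{SU}(l)$ (with $l\ge2$), $\mathrm G_2$ and $\mathrm{Spin}(7)$.

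**Proof.** (a) Changing the sign of $\nu$ if necessary, write $\nu=\cos\theta\,\mu+\sin\theta\,e$, with $e\perp\mu$ a unit vector and $0\le\theta\le\pi/2$. Let $g$ be the rotation of the $(\mu,e)$-plane taking $\mu$ to $\nu$. Then $g\sigma\in\mathbf S(\nu)$, and
$$|g\sigma-\sigma|=2\sin(\theta/2)\,|\sigma^te|\le\sqrt2\sin\theta\,|\sigma^te|=\sqrt2\,|\sigma^t\nu|.$$

(b) We first check that each family has the following property.

$(*)$ *Let $W$ be in the family, and let $e\in W$ and $m\in W^\perp$ be unit vectors. There are unit vectors $e'\in W\cap e^\perp$ and $m'\in W^\perp\cap m^\perp$ such that $g_\theta W$ is in the family for all $\theta$. Here $g_\theta$ rotates $e$ towards $-m$ and $e'$ towards $-m'$, both through the angle $\theta$, and fixes the orthogonal complement of these four vectors.*

For complex planes take $e'=Je$ and $m'=Jm$. Then $g_\theta$ is unitary.

For Lagrangian or special Lagrangian planes, write $m=Jf$ with $f\in W$. Choose a 2-plane $P\subset W$ containing $e$ and $f$, and let $s$ be the reflection of $P$ with $se=f$. Extend $s$ by zero to $W$, and then complex linearly. Take $e'\in P\cap e^\perp$ and $m'=Jse'$. Since $s$ is symmetric and traceless, $g_\theta=\exp(-\theta Js)$ is special unitary.

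The exceptional cases reduce to these by standard facts from [HL₁]. The group $\mathrm{Spin}(7)$ is transitive on Cayley planes, and for a suitable orthogonal complex structure on $\mathbf R^8$ all complex 2-planes are Cayley. So we may assume that $W$ is complex. In $\mathbf R^7$, choose a unit vector $u$ orthogonal to $W$ and $m$. Then $u^\perp\cong\mathbf C^3$. The associative planes in $u^\perp$ are its special Lagrangian planes, and the coassociative planes in $u^\perp$ are its complex 2-planes. This proves $(*)$.

Now let $\sigma\sigma^t=\frac1kP_W$ and $\mu\perp W$. Write $\nu=\cos\theta\,m+\sin\theta\,e$, with $e,m$ as in $(*)$ and $0\le\theta\le\pi/2$. Then $\sin\theta=\sqrt k\,|\sigma^t\nu|\le|\mu-\nu|$ and $g_\theta\sigma\in\mathbf S(\nu)$. Finally,
$$|g_\theta\sigma-\sigma|=\sqrt{2/k}\cdot2\sin(\theta/2)\le\sqrt{2/k}\,(\sin\theta+\sin^2\theta),$$
which gives (2.3). ∎

### Riemannian Manifolds.

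Manifolds are Hausdorff and second countable, but need not be connected or complete. Let $X$ be a riemannian $n$-manifold with a smooth reduction of its orthonormal frame bundle to $G$. For $G=\mathrm O(n)$ this is no additional structure. The $G$-frames carry $\mathbf F$, $\mathbf S$, $\mathbf S(\nu)$ to sets $F_x$, $S_x$, $S_x(\nu)$ at each $x\in X$. The elements of $S_x$ are linear maps $\mathbf R^n\to T_xX$. The structure is **parallel** if Levi-Civita transport preserves the $G$-frames. On $\mathbf R^n$ we use the constant structure.

For a unit vector $\nu$, let $R_\nu(v,v)=\langle R(v,\nu)\nu,v\rangle$, with the sign that makes this form non-negative on the round sphere.

**Definition 2.5.** A smooth function $u$ is **$F$-plurisubharmonic** (briefly, **psh**) if $\operatorname{tr}_\sigma\operatorname{Hess}_xu\ge0$ for all $x$ and all $\sigma\in S_x$. It is **strictly psh** if these inequalities are strict. The **$F$-curvature** is non-negative (positive) at $x$ if $\operatorname{tr}_\sigma R_\nu\ge0$ ($>0$) for all unit $\nu\in T_xX$ and all $\sigma\in S_x(\nu)$.

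**Example 2.6.** A quaternion-Kähler manifold (of dimension at least 8) has a parallel $\mathrm{Sp}(l)\mathrm{Sp}(1)$-structure. Its curvature tensor is $\kappa R^1+R^0$, where $R^1$ is that of $\mathbf HP^l$, $\kappa$ has the sign of the scalar curvature, and $R^0$ is of hyperkähler type [Sa]. The Bianchi identity gives
$$R^0_\nu(e,e)+R^0_\nu(Ie,Ie)=\langle R^0(e,Ie)I\nu,\nu\rangle,$$
and the right side changes sign when $e$ is replaced by $Je$. So $R^0_\nu$ has trace zero on every quaternionic line. For these lines the $F$-curvature is therefore non-negative when $\kappa\ge0$.

A smooth convex function of psh functions, non-decreasing in each variable, is psh. We use two such functions. The first is a fixed smooth convex $\zeta:\mathbf R\to\mathbf R$, zero on $(-\infty,0]$ and positive elsewhere. The second is the regularized maximum of $t_1,\dots,t_k$ with parameters $a_i>0$ [D, Lemma I.5.18]. It lies between $\max t_i$ and $\max(t_i+a_i)$. It commutes with adding one constant to all the variables, so it preserves strictness. The variable $t_j$ may be omitted wherever $t_j+a_j\le\max_{i\ne j}(t_i-a_i)$.

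## 3. Global, Local, and Weak Boundary Convexity.

From now on $F$ is isotropic, and "convex" applied to a manifold or an open set means $F$-convex.

**Definition 3.1.** A manifold is **(strictly) convex** if it has a smooth (strictly) psh function with compact sublevel sets. An open set $\Omega\subset X$ is **locally convex** if $\partial\Omega$ is covered by open sets $U$ with $\Omega\cap U$ convex.

As in [HL₃, Theorem 4.4], convexity is equivalent to compactness of the hulls
$$\widehat K=\{x:u(x)\le\sup_Ku\text{ for all smooth psh }u\}$$
of compact sets $K$. Indeed, if hulls are compact, take an exhaustion by compact sets $K_i=\widehat K_i\subset\operatorname{Int}K_{i+1}$. A finite sum of functions $\zeta(u)$ gives a psh function $f_i\ge0$ which vanishes on $K_i$ and exceeds $i$ on $K_{i+2}-\operatorname{Int}K_{i+1}$. Then $\sum f_i$ is an exhaustion. The converse is clear.

**Definition 3.2.** A closed set $E\subset X$ is **concave** if, whenever $f$ is smooth near $y\in E$, $f|_E$ has a local maximum at $y$, and $\nabla f(y)\ne0$, one has
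$$\operatorname{tr}_\tau\operatorname{Hess}_yf\le0\qquad\text{for all }\tau\in S_y(\nabla f(y)).$$
An open set $\Omega$ has **convex boundary** if $X-\Omega$ is concave.

**Definition 3.3.** A compact set $K\subset X$ is **admissible** if at least one of the following holds.

(A) $\mathbf F$ is of logarithmic type, and there is a strictly psh function near $K$.

(B) The structure is parallel, the $F$-curvature is non-negative, and there is a strictly psh function near $K$.

(C) The structure is parallel, and the $F$-curvature is positive on $K$.

(D) $K$ is a point.

Our results on open subsets come from the next two theorems.

**THEOREM 3.4.** *An open set $\Omega\subset X$ is locally convex if and only if it has convex boundary.*

**THEOREM 3.5.** *Suppose that $X$ is convex, that $\Omega\subset X$ has convex boundary, and that every compact subset of $\partial\Omega$ is admissible. Then $\Omega$ is convex.*

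**Remark 3.6. (Smooth boundaries).** Suppose $\Omega=\{\varrho<0\}$ locally, with $\varrho$ smooth and $d\varrho\ne0$. Then Definition 3.2 says that $\operatorname{tr}_\tau\operatorname{Hess}_y\varrho\ge0$ for $y\in\partial\Omega$ and $\tau\in S_y(\nabla\varrho)$. For necessity, take $f=-\varrho$. For sufficiency, note that any $f$ as in the definition has $y\in\partial\Omega$ and $\nabla f=-a\nabla\varrho$ at $y$ with $a>0$, and that $\operatorname{Hess}_y(f+a\varrho)\le0$ on $T_y\partial\Omega$.

For $\mathcal P_p$ this is $p$-positivity of the second fundamental form. So Theorem 3.4 answers the question in [HL₄, Remark 3.21] affirmatively.

The proofs rest on two lemmas and a proposition.

**Lemma 3.7.** (a) *If $u$ is a psh exhaustion of an open subset of $X$, and $c$ is a regular value, then $X-\{u<c\}$ is concave.*

(b) *The intersection $E$ of a decreasing sequence of concave sets $E_j$ is concave.*

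**Proof.** Part (a) follows from Remark 3.6. For (b), take $f,y,\tau$ as in Definition 3.2. Subtracting $d(\cdot,y)^4$, we may assume that $y$ is the only maximum point of $f$ on $E\cap\overline B$, where $B$ is a small ball about $y$. Maximum points $y_j$ of $f$ on $E_j\cap\overline B$ then converge to $y$. By (2.1), used in a local $G$-frame, there are $\tau_j\in S_{y_j}(\nabla f(y_j))$ converging to $\tau$. Let $j\to\infty$ in $\operatorname{tr}_{\tau_j}\operatorname{Hess}_{y_j}f\le0$. ∎

The next lemma adapts the classical argument for unions of Runge domains.

**Lemma 3.8.** *Let $\rho$ be psh on a manifold $Y$. If $Y_j=\{\rho<j\}$ is convex for every integer $j\ge1$, then $Y$ is convex.*

**Proof.** Let $u_j$ be a psh exhaustion of $Y_j$. We claim that if $f$ is psh on $Y_j$ and $L\subset Y_j$ is compact, then some psh function on $Y_{j+1}$ equals $f$ on $L$.

Choose $\max_L\rho<a<b<j$ and $c>\max_Lu_{j+1}$. Put
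$$h=\zeta(\rho-a)+\zeta(u_{j+1}-c),\qquad\epsilon=\zeta(b-a).$$
Then $h=0$ on $L$, and $\{h\le\epsilon\}$ is a compact subset of $Y_j$. For large $M$, a regularized maximum of $f$ and $M(2h-\epsilon)$ equals $f$ on $L$ and equals $M(2h-\epsilon)$ near $\{h=\epsilon\}$. Use it on $\{h\le\epsilon\}$, and use $M(2h-\epsilon)$ elsewhere. This proves the claim.

Apply the claim successively to compact sets $L=L_j\subset L_{j+1}\subset\cdots$, with $L_k\subset Y_k$, whose interiors cover $Y$. We obtain a psh function on $Y$ equal to $f$ on $L$.

Now let $K\subset Y_j$ be compact. Its hull $\widehat K$ in $Y$ lies in $Y_j$, because $\rho$ is psh. For $x\in\widehat K$, take $f=u_j$ and $L=K\cup\{x\}$ to get $u_j(x)\le\max_Ku_j$. Hence $\widehat K$ is compact. ∎

**Proposition 3.9.** *Let $\Omega$ have convex boundary, and let $K\subset\partial\Omega$ be admissible. There are a neighborhood $U$ of $K$ and a smooth strictly psh function $v\ge0$ on $U\cap\Omega$ which tends to $+\infty$ at each point of $U\cap\partial\Omega$.*

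This is proved in Section 4.

**Proof of Theorem 3.4.** If $\Omega\cap U$ is convex, then $X-(\Omega\cap U)$ is concave by Lemma 3.7 and Sard's theorem. Concavity is a local condition, vacuous at interior points. So a locally convex set has convex boundary.

Conversely, apply Proposition 3.9 to a point $x_0\in\partial\Omega$. For small $a$, the function $v+(a^2-d(\cdot,x_0)^2)^{-1}$ is a psh exhaustion of $\Omega\cap B(x_0,a)$. ∎

**Proof of Theorem 3.5.** Let $\rho$ be a psh exhaustion of $X$. By Lemma 3.8 it suffices to treat $\Omega_j=\Omega\cap\{\rho<j\}$. Apply Proposition 3.9 to $K=\partial\Omega\cap\{\rho\le j\}$, and choose an open set $U'$ with $K\subset U'\subset\subset U$. (If $K$ is empty, take $U'$ empty.)

The set $\partial U'\cap\overline\Omega\cap\{\rho\le j\}$ is a compact subset of $U\cap\Omega$, so $v<m$ on it for some $m$. Thus $\zeta(v-m)$ on $U'\cap\Omega_j$ extends by zero to a psh function on $\Omega_j$. Adding $(j-\rho)^{-1}$ gives an exhaustion. ∎

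## 4. The Distance to a Concave Set.

A **test function** for $v$ at $x$ is a smooth function $\varphi\ge v$ near $x$ with $\varphi(x)=v(x)$. Write $d_E$ for the distance to $E$.

Let $\gamma:[0,r]\to X$ be a unit speed geodesic from $x$ to $y$. Identify the tangent spaces along $\gamma$ by parallel transport, so that $\gamma'$ becomes a constant vector $\nu$. For linear maps $\sigma:\mathbf R^n\to T_xX$ and $\tau:\mathbf R^n\to T_yX$, set
$$B(\sigma,\tau)=\frac{2|\sigma^t\nu|^2-|\sigma-\tau|^2}{r^2}+\int_0^1\operatorname{tr}_{(1-s)\sigma+s\tau}R_{\gamma'(sr)}\,ds .\tag{4.1}$$

**Lemma 4.1.** *Let $E$ be concave. Suppose that $y\in E$, that $r=d_E(x)>0$, and that the distance $d$ is smooth near $(x,y)$. If $\varphi$ is a test function for $-\log d_E$ at $x$, then $\nabla\varphi(x)=\nu/r$, and*
$$\operatorname{tr}_\sigma\operatorname{Hess}_x\varphi\ \ge\ B(\sigma,\tau)$$
*for every linear map $\sigma$ and every $\tau\in S_y(\nu)\cup\{0\}$.*

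**Proof.** The function $\Phi(x',y')=\varphi(x')+\log d(x',y')$ is non-negative on $X\times E$ near $(x,y)$, and vanishes at $(x,y)$. Varying $x'$ gives $\nabla\varphi(x)=\nu/r$. Let $Q(a,b)$ be the value of the quadratic form $\operatorname{Hess}\Phi$ on $(a,b)\in T_xX\oplus T_yX$. Then $Q(a,0)\ge0$. We claim that
$$\sum_iQ(\sigma e_i,\tau e_i)\ge0 .\tag{4.2}$$

This is clear if $\tau=0$. Otherwise, by adding $\epsilon\, d(x,\cdot)^2$ to $\varphi$ and later letting $\epsilon\to0$, we may assume that $Q(a,0)$ is positive definite. There is then a linear map $L$ with $Q(Lb,b)=\min_aQ(a,b)$. Put
$$f(y')=-\Phi\big(\exp_x(L\exp_y^{-1}y'),\,y'\big).$$
Then $f|_E$ has a local maximum at $y$, with $\nabla f(y)=-\nu/r$ and $\operatorname{Hess}_yf(b,b)=-Q(Lb,b)$. Concavity gives $\sum_iQ(L\tau e_i,\tau e_i)\ge0$, and (4.2) follows.

The second variation of energy, for the field $a_s=(1-s)a+sb$ along $\gamma$, gives
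$$\operatorname{Hess}(\tfrac12d^2)\big|_{(a,b)}\le|a-b|^2-r^2\int_0^1R_{\gamma'(sr)}(a_s,a_s)\,ds .$$
If $b\perp\nu$, the derivative of $d$ in the direction $(a,b)$ is $-\langle a,\nu\rangle$. Hence
$$Q(a,b)=\operatorname{Hess}\varphi(a,a)+r^{-2}\Big(\operatorname{Hess}(\tfrac12d^2)\big|_{(a,b)}-2\langle a,\nu\rangle^2\Big).$$
Substitute these two formulas in (4.2). ∎

Next we choose a weight $\psi$ which makes the level sets of $\psi-\log d_E$ strictly convex. The choice does not depend on $E$.

**Lemma 4.2.** *Let $K$ be admissible. There are an open set $V$ with $K\subset V\subset\subset X$, a smooth function $\psi\ge0$ near $\overline V$, and constants $c,r_0>0$ with the following property. For every geodesic $\gamma$ as above with $x\in V$ and $0<r<r_0$, the vector*
$$q=\nu/r+\nabla\psi(x)$$
*has $|q|\ge1$, and for each $\sigma\in S_x(q)$ there is $\tau\in S_y(\nu)$ with*
$$P(\sigma,\tau):=B(\sigma,\tau)+\operatorname{tr}_\sigma\operatorname{Hess}_x\psi\ \ge\ c .$$

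**Proof.** Begin with a small relatively compact neighborhood $V$ of $K$. In cases (A) and (B), normalize the strictly psh function $\phi$ so that $\phi\ge0$ and $\operatorname{tr}_\sigma\operatorname{Hess}_x\phi\ge1$ for $x$ near $\overline V$ and $\sigma\in S_x$. The constants $C,C_i$ below do not depend on $\psi$. The number $r_0$ is chosen last, and is small enough that $|q|\ge1$.

Comparison with a smooth $G$-connection shows that the parallel transport of a $G$-frame along $\gamma$ is within $Cr$ of a $G$-frame. By (2.1), each element of $S_x(\nu)$ is therefore within $C_2r$ of $S_y(\nu)$. If the structure is parallel, we may take $C_2=0$.

Put $\mu=q/|q|$, fix $\sigma\in S_x(\mu)$, and let $b=|\sigma^t\nabla\psi|$. Then
$$|\sigma^t\nu|=rb,\qquad|\mu-\nu|\le2r|\nabla\psi|.$$

*Case (A).* Once $4C_1r_0\sup_V|\nabla\psi|^2\le1$, inequality (2.3) provides $\tau\in S_y(\nu)$ with
$$|\sigma-\tau|\le r(\sqrt2\,b+C_2+1).$$
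The terms in $b^2$ then cancel in (4.1), which leaves
$$B(\sigma,\tau)\ge-C_3(1+b).$$
Take $\psi=e^{M\phi}$ with $M=1+C_3+C_3^2/4$, and write $a=|\sigma^t\nabla\phi|$. Since $b=Ma\psi$ and $\psi\ge1$,
$$P(\sigma,\tau)\ge\psi\,(M+M^2a^2-C_3Ma)-C_3\ge M-\tfrac14C_3^2-C_3=1.$$

*The other cases.* We shall arrange that $|\nabla\psi|\le1$ on $V$. By (2.1) there is $\tau\in S_y(\nu)$ with $|\sigma-\tau|\le r(2C_0|\nabla\psi|+C_2)$. Hence
$$P(\sigma,\tau)\ge\operatorname{tr}_\sigma\operatorname{Hess}\psi+\operatorname{tr}_\sigma R_\mu-(2C_0|\nabla\psi|+C_2)^2-Cr .$$
In case (B), take $\psi=\epsilon\phi$ with $\epsilon$ small. The right side is then at least $\epsilon-C\epsilon^2-Cr$. In case (C), take $\psi=0$ and shrink $V$ so that the $F$-curvature is positive on $\overline V$. In case (D), with $K=\{x_0\}$, take $\psi=M\,d(\cdot,x_0)^2$ with $M$ large, and shrink $V$ until $|\nabla\psi|\le1$ and $\operatorname{Hess}\psi\ge MI$ there. In each case a small $r_0$ completes the proof. ∎

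We may assume that $r_0\le1$ and that the injectivity radius exceeds $4r_0$ on $\overline V$.

To smooth a Lipschitz function when $F$ has variable coefficients, we need a form of strictness that survives freezing the coefficients.

**Definition 4.3.** A locally Lipschitz function $v$ is **$\eta$-strict** on an open set if, at each point $x$ of the set,
$$\operatorname{tr}_\sigma\operatorname{Hess}_x\varphi\ge\eta$$
for all test functions $\varphi$ and all linear maps $\sigma$ with $\operatorname{dist}(\sigma,S_x)<\eta$. It is **stably strict** if near each point it is $\eta$-strict for some $\eta>0$.

A locally Lipschitz uniform limit of $\eta$-strict functions is $\eta$-strict. To see this, add $d(\cdot,x)^4$ to the test function, move to nearby contact points, and carry $\sigma$ along in a local $G$-frame.

The next lemma is stated so as to cover unramified domains as well. If $\pi:Y\to X$ is a local diffeomorphism, give $Y$ the induced metric and $G$-structure, and regard functions on $X$ as functions on $Y$. Put
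$$\delta_Y(x)=\sup\{r:\text{the closed ball }\overline B(x,r)\subset Y\text{ is compact}\}.$$
On each component, $\delta_Y$ is 1-Lipschitz or identically infinite.

**Lemma 4.4.** *With $V,\psi,r_0$ as above, there is a smooth function $\chi$ on $[0,\infty)$, with $\chi(0)=0$ and $\chi'\ge1$, which has the following property. Let $\pi:Y\to X$ be a local diffeomorphism, let $E\subset Y$ be concave, and let $\epsilon>0$. Then $\chi(\psi-\log d_E)$ is $\eta$-strict on*
$$\pi^{-1}(V)\cap\{\epsilon<d_E<\min(r_0,\delta_Y)\},$$
*where $\eta>0$ depends on $\epsilon$ but not on $Y$ or $E$.*

**Proof.** Fix an integer $k\ge1$, and consider the geodesics in Lemma 4.2 with $r\ge e^{-k}$. There is $\Lambda\ge c$, depending on $k$, which bounds both $|P|$ and the Lipschitz constant of $P$ in $\sigma$ on the set $|\sigma|\le2$, $|\tau|\le1$. Put $\alpha=c/(4\Lambda)$, take $\beta$ from (2.2), and set
$$\eta_k=\min(\alpha,\beta/2,c/2),\qquad M_k=4(\Lambda+c)/\beta^2.$$

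Suppose $|\sigma-\sigma_1|<\eta_k$ with $\sigma_1\in S_x$, and let $\mu=q/|q|$. If $|\sigma_1^t\mu|<\beta$, then $\sigma$ is within $2\alpha$ of $S_x(q)$, so $P(\sigma,\tau)\ge c/2$ for some $\tau\in S_y(\nu)$. Otherwise $|\sigma^tq|\ge\beta/2$, and we use $P(\sigma,0)\ge-\Lambda$. In both cases
$$P(\sigma,\tau)+M_k|\sigma^tq|^2\ge\eta_k\qquad\text{for some }\tau\in S_y(\nu)\cup\{0\}.\tag{4.3}$$
Choose $\chi$ with $\chi(0)=0$, $\chi'(0)=1$, and $\chi''\ge M_k\chi'>0$ on $[k-1,k]$ for each $k$.

Let $x$ lie in the stated set, and put $r=d_E(x)$. Since $r<\delta_Y(x)$, a geodesic of length $r$ joins $x$ to a point $y\in E$. For $x'$ near $x$, the map $\exp_{x'}$ is a diffeomorphism on a ball of radius greater than $r$, because $\pi\circ\exp_{x'}=\exp_{\pi(x')}\circ\, d\pi$. So $d$ is smooth near $(x,y)$, and Lemma 4.1 applies.

The number $\psi(x)-\log r$ lies in some $[k-1,k]$. Then $r\ge e^{-k}$, and $k$ is bounded in terms of $\epsilon$. Any test function for $\chi(\psi-\log d_E)$ at $x$ has the form $\chi(\psi+\varphi)$, where $\varphi$ is a test function for $-\log d_E$. By Lemma 4.1, $\nabla(\psi+\varphi)=q$ at $x$. For $\operatorname{dist}(\sigma,S_x)<\eta_k$, that lemma and (4.3) give
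$$\operatorname{tr}_\sigma\operatorname{Hess}\chi(\psi+\varphi)=\chi'\operatorname{tr}_\sigma\operatorname{Hess}(\psi+\varphi)+\chi''|\sigma^tq|^2\ge\eta_k .$$
Let $\eta$ be the least of the finitely many $\eta_k$ that can occur. ∎

**Lemma 4.5.** *If $v$ is stably strict, there is a smooth strictly psh function $\tilde v$ with $v\le\tilde v\le v+1$.*

**Proof.** Suppose $v$ is $\eta$-strict near $x_0$, and use normal coordinates at $x_0$. Regard each $\sigma\in S_{x'}$ as a constant matrix. On a small enough ball $B$, the following hold for all $x,x'\in B$ and $\sigma\in S_{x'}$:

- $\operatorname{dist}(\sigma,S_x)<\eta$;
- $|\operatorname{tr}_\sigma(\operatorname{Hess}_xf-D^2_xf)|\le\eta/4$ whenever $|D_xf|\le\operatorname{Lip}(v|_B)$.

So $\operatorname{tr}_\sigma D^2v\ge3\eta/4$ on $B$ in the viscosity sense. This inequality has constant coefficients, and it therefore holds for distributions. Indeed, the sup-convolutions of $v$ satisfy it almost everywhere on smaller balls, and since they are semiconvex, the singular parts of their hessians are non-negative. Mollifications of $v$ satisfy the same inequality and the same Lipschitz bound. Taking $x=x'$ shows that they are strictly psh.

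We patch these approximations as in [R]. Choose a locally finite family of balls $B_i'\subset\subset B_i$, each relatively compact in a ball of the above kind, with the $B_i'$ covering the domain. Choose cutoffs $0\le\theta_i\le1$ with compact support in $B_i$ and equal to 1 on $B_i'$. For small $\epsilon_i\le\frac12$, and a mollification $w_i$ with $|w_i-v|<\epsilon_i/2$, the function
$$v_i=w_i+\epsilon_i(2\theta_i-1)$$
is strictly psh near $\overline B_i$. It exceeds $v+\epsilon_i/2$ on $B_i'$, and is less than $v-\epsilon_i/2$ near $\partial B_i$. Let $\tilde v(x)$ be the regularized maximum, with parameters $\epsilon_i/2$, of the $v_i(x)$ with $x\in B_i$. ∎

**Proof of Proposition 3.9.** Take $Y=X$, $E=X-\Omega$ and $U=V\cap\{d_E<r_0\}$. By Lemma 4.4, $\chi(\psi-\log d_E)$ is stably strict on $U\cap\Omega$. It is at least $-\log d_E>0$. Now apply Lemma 4.5. ∎

## 5. Solutions of the Levi Problem.

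### Open Subsets.

**THEOREM 5.1.** *Let $\Omega\subset\mathbf R^n$ be open, and let $p\in[1,n]$ be real. The following are equivalent.*

(1) *$\Omega$ is locally $p$-convex.*

(2) *$\Omega$ has $p$-convex boundary in the sense of Definition 3.2.*

(3) *$\Omega$ is $p$-convex.*

*If $p\le n-1$ and $\Omega\ne\mathbf R^n$, they are also equivalent to:*

(4) *Every test function for $-\log\operatorname{dist}(\cdot,\partial\Omega)$, at any point of $\Omega$, has its hessian there in $\mathcal P_p$.*

**Proof.** The equivalence of (1), (2) and (3) follows from Theorems 3.4 and 3.5.

Let $p\le n-1$. Then every $\sigma\in\mathbf S$ lies in some $\mathbf S(\mu)$. By Proposition 2.4(a), for each unit $\nu$ there is $\tau\in\mathbf S(\nu)$ with $B(\sigma,\tau)\ge0$. So Lemma 4.1 shows that (2) implies (4).

Given (4), the function $v=|x|^2-\log\operatorname{dist}(x,\partial\Omega)$ is an exhaustion, and $\operatorname{tr}_\sigma D^2v\ge2$ in the viscosity sense for all $\sigma\in\mathbf S$. The coefficients are already constant, so the proof of Lemma 4.5 applies to $v$ and gives (3). ∎

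The restriction on $p$ in (4) is needed. For $n\ge3$ and $p>n-1$, the set $\mathbf R^n-\{0\}$ satisfies (2) but not (4).

**THEOREM 5.2.** *Let $p\in[1,n]$ be real, let $X$ be a $p$-convex riemannian manifold, and let $\Omega\subset X$ be open and locally $p$-convex. Then $\Omega$ is $p$-convex under any one of the following conditions.*

(a) *$\partial\Omega$ misses the core of $X$.*

(b) *There is no compactly supported probability measure $m$ on $\{(x,\sigma):x\in\partial\Omega,\ \sigma\in S_x\}$ with $\int\operatorname{tr}_\sigma\operatorname{Hess}_xf\,dm=0$ for all $f\in C^\infty(X)$.*

(c) *The $\mathcal P_p$-curvature is positive along $\partial\Omega$.*

(d) *$p>n-1$.*

**Proof.** By Theorems 3.4 and 3.5, it suffices to show that each compact $K\subset\partial\Omega$ is admissible. The cone $\mathcal P_p$ is of logarithmic type, and the $\mathrm O(n)$-structure is parallel.

In case (a), a finite sum of psh functions on $X$ is strict near $K$, so (A) holds.

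In case (b), suppose no smooth function is strictly psh near $K$. The functions $(x,\sigma)\mapsto\operatorname{tr}_\sigma\operatorname{Hess}_xf$ then form a subspace of $C(S|_K)$ which misses the open cone of positive functions. The Hahn–Banach theorem produces a measure $m$ of the excluded kind. So (A) holds again.

Case (c) is (C). In case (d), the sets $S_x(\nu)$ are empty, so (C) holds vacuously. ∎

The measures in (b) correspond to the currents which obstruct the complex Levi problem in [Si]. In case (d) every open set has convex boundary, and for $p=n$ the conclusion is known from [GW].

**THEOREM 5.3.** *Let $X$ be strictly convex. Assume either that $\mathbf F$ is of logarithmic type, or that the structure is parallel with non-negative $F$-curvature. Then every locally convex open subset of $X$ is strictly convex. So is the union of any increasing sequence of such subsets.*

**Proof.** All compact sets are admissible. Apply Theorems 3.4 and 3.5, together with Lemma 3.7(b) for the union. Adding a strictly psh exhaustion of $X$ makes the exhaustion strict. ∎

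Proposition 2.4 and Example 2.6 give the cases listed in the introduction.

### Unramified Domains.

**THEOREM 5.4.** *Let $X$ be as in Theorem 5.3, and let $\pi:Y\to X$ be a local diffeomorphism. Suppose $X$ is covered by open sets $U$ with $\pi^{-1}(U)$ convex. Then $Y$ is strictly convex.*

**Proof.** Let $\rho\ge0$ be a strictly psh exhaustion of $X$. By Lemma 3.8 it suffices to prove that $Y_j=\{\rho<j\}\subset Y$ is convex, since adding $\rho$ then gives strictness.

Take $V,\psi,r_0,\chi$ from Section 4 for $K=\{\rho\le j\}\subset X$. Decrease $r_0$ so that each ball of radius $2r_0$ centered in $\overline V$ lies in one of the sets $U$. Write $\delta=\delta_Y$.

*Step 1. The function $v=\chi(\psi-\log\delta)$ is stably strict on $O=\pi^{-1}(V)\cap\{\delta<r_0\}$.*

Fix $x_0\in O$. Choose $U\supset B(\pi(x_0),2r_0)$ and a psh exhaustion $u$ of $\pi^{-1}(U)$. For regular values $t$, the set $E_t=Y-\{u<t\}$ is concave by Lemma 3.7(a).

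Let $x$ be near $x_0$, and let $t$ be large. The closed ball about $x$ of radius $d_{E_t}(x)$ lies in the compact set $\{u\le t\}$. So a slightly larger ball is also compact, and $d_{E_t}(x)<\delta(x)$. On the other hand, if $r<\delta(x)$, then $\overline B(x,r)$ is a compact subset of $\pi^{-1}(U)$, so it misses $E_t$ for large $t$.

Thus $d_{E_t}\to\delta$ near $x_0$. The convergence is uniform, since these functions are 1-Lipschitz. Lemma 4.4 applies on a fixed neighborhood of $x_0$ with a fixed $\eta$, and we pass to the limit.

*Step 2. Reduction to sets on which $\delta$ is bounded below.*

Smooth $v$ by Lemma 4.5. For large $m$, the function $\zeta(\tilde v-m)$ vanishes where $\delta\ge r_0/2$, so it extends by zero to $\pi^{-1}(V)$. Then
$$h=\zeta(\tilde v-m)+(j-\rho)^{-1}$$
is psh on $Y_j$. Fix an integer $k\ge1$. The set $Z=\{h\le k\}$ is closed in $Y$, and $\delta>4\epsilon$ on $Z$ for some $\epsilon\in(0,r_0)$. By Lemma 3.8 it remains to show that $\{h<k\}$ is convex.

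*Step 3. A proper function on $Z$ with bounded hessian.*

Let $\{x_i\}$ be a maximal $\epsilon$-separated subset of $Z$. Form a graph by joining points at distance less than $3\epsilon$. Each ball $B(x_i,4\epsilon)$ is an isometric copy of a ball in $X$ centered in $K$. Comparing volumes shows that the graph has bounded valence.

Number the components of the graph, and choose a base vertex in each. Let $m_i$ be the number of the component of $x_i$ plus the graph distance from $x_i$ to the base vertex. Only finitely many $m_i$ lie below any bound, and adjacent values differ by at most one.

Let $\theta\ge0$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\theta_i=\theta(d(\cdot,x_i)/\epsilon)$ and
$$b=\sum m_i\theta_i\Big/\sum\theta_i .$$
The balls $B(x_i,\epsilon)$ are relatively compact and cover $Z$. On each of them, $b-m_i$ is bounded in $C^2$, uniformly in $i$. Hence $b|_Z$ has compact sublevel sets, and $b$ has bounded hessian on $Z$. For large $C$, the function $b+C\rho+(k-h)^{-1}$ is a psh exhaustion of $\{h<k\}$. ∎

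## 6. Two Counterexamples.

The first shows that Theorem 5.2 needs one of its extra conditions for every $p\le n-1$.

**Example 6.1.** Let $X=\mathbf R\times T^{n-1}$, with the metric $g=dt^2+\cosh^2t\,g_0$, where $g_0$ is flat. Then
$$\operatorname{Hess}t=\tanh t\,(g-dt^2).$$
So $t^2$ is a $p$-plurisubharmonic exhaustion, strict off $\{t=0\}$. The domain $\Omega=\{0<t<1\}$ is locally $p$-convex by Remark 3.6 and Theorem 3.4.

Suppose $p\le n-1$ and that $u$ is a $p$-plurisubharmonic exhaustion of $\Omega$. Choose a regular value $c>\max_{\{t=1/2\}}u$. The set $E=X-\{u<c\}$ is concave and contains a neighborhood of $\{t=0\}$. So the maximum of $t$ on $E\cap\{0\le t\le\frac12\}$ is attained at a point $y$ with $0<t<\frac12$. The set $S_y(\nabla t)$ is non-empty, and its elements satisfy $\operatorname{tr}_\tau\operatorname{Hess}t=\tanh t>0$. This contradicts concavity, so $\Omega$ is not $p$-convex.

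The second shows that isotropy alone is not enough in Theorem 5.3.

**THEOREM 6.2.** *Let $F$ be defined by the quaternionic lines. There is a strictly convex manifold $X$, locally isometric to the quaternionic hyperbolic plane, which contains a locally convex domain that is not convex.*

**Proof.** Use the ball model $\mathbf B=\{(z,w)\in\mathbf H^2:|z|^2+|w|^2<1\}$. Its intersections with the affine lines $\{w=\alpha z+\beta\}$ and $\{z=\text{const}\}$ are totally geodesic, and their induced metrics are conformal to the euclidean ones. Their tangent planes are exactly the quaternionic lines. Each non-zero tangent vector is orthogonal to exactly one quaternionic line. We normalize the metric on $\{w=0\}$ to be $\lambda^2|dz|^2$, with $\lambda=2/(1-|z|^2)$, which has curvature $-1$.

The group $\mathrm{Sp}(1,1)$ acts isometrically by
$$(z,w)\mapsto\big((az+b)(cz+d)^{-1},\ w(cz+d)^{-1}\big),$$
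and preserves the function $s=|w|^2/(1-|z|^2)$. One has $s=\tanh^2(r/2)$, where $r$ is the distance to $\{w=0\}$.

Let $\Gamma\subset\mathrm{Sp}(1,1)$ be a torsion-free cocompact lattice [B]. Then $N=\Gamma\backslash\{w=0\}$ is a compact hyperbolic 4-manifold in $\Gamma\backslash\mathbf B$, and $(z,w)\mapsto z$ induces a projection $\pi:\Gamma\backslash\mathbf B\to N$.

Let $D\subset N$ be the complement of a small closed ball about a point $o$. Points have zero capacity, so we may assume that the first Dirichlet eigenvalue of $D$ is less than 2. The first eigenfunction $h$ then satisfies
$$h>0\ \text{ and }\ \Delta_Nh+2h>0\ \text{ on }D,\qquad h=0\ \text{ on }\partial D.\tag{6.1}$$

*The manifold $X$.* The Green function with pole $o$ gives a smooth function $f$ on $N-\{o\}$ with $\Delta_Nf=1$ and $f\to+\infty$ at $o$. Subtract a constant so that $f<0$ on $\overline D$.

The function $r^2$ is smooth and has non-negative hessian, since $\mathbf B$ is negatively curved and $\{w=0\}$ is totally geodesic. Along $N$, its hessian has positive trace on every quaternionic line other than $TN$. On $TN$, the hessian of $f\circ\pi$ has trace 1. By compactness, for some $M_0$ the function $f\circ\pi+M_0r^2$ is strictly psh on a neighborhood $O$ of the compact set $\{f\le0\}\subset N$.

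Put $\rho=f\circ\pi+Mr^2$, with $M\ge M_0$ so large that the compact set $\{\rho\le0\}$ lies in $O$. Then $X=\{\rho<0\}$ contains $\overline D$, and $-1/\rho$ is a strictly psh exhaustion of $X$.

*The domain $\Omega=X-N$ is locally convex.* Suppose that $\varphi|_N$ has a local maximum at $y$, with $\nabla\varphi(y)\ne0$. The only quaternionic line orthogonal to $\nabla\varphi(y)$ is $T_yN$, and the trace of $\operatorname{Hess}\varphi$ on it is $\Delta_N\varphi\le0$. So $N\cap X$ is concave, and Theorem 3.4 applies.

*The domain $\Omega$ is not convex.* Suppose $u$ is a psh exhaustion of $\Omega$. Choose $s_0>0$ so that the compact set $T=\pi^{-1}(\overline D)\cap\{s\le s_0\}$ lies in $X$. Choose a regular value $t$ of $u$ greater than its maximum on $T\cap\{s=s_0\}$. Then $E=X-\{u<t\}$ is concave and contains a neighborhood of $N\cap X$.

Put $v=(h\circ\pi)\,s$. Its maximum on $E\cap T$ is positive, so it is attained at a point $y$ with $\pi(y)\in D$ and $0<s(y)<s_0$. Thus $v|_E$ has a local maximum at $y$.

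Lift to $\mathbf B$, where $v=H(z)|w|^2$ with $H=\lambda h/2$. Let $\Delta_0$ be the euclidean Laplacian on $\mathbf H=\mathbf R^4$. Conformal covariance of the Yamabe operator, together with (6.1), gives
$$\Delta_0H=\tfrac12\lambda^3(\Delta_Nh+2h)>0 .$$

The derivative of $v$ in $w$ is non-zero at $y$. So $\nabla v(y)\ne0$, and the line $\ell$ through $y$ orthogonal to $\nabla v(y)$ has the form $\{w=\alpha z+\beta\}$. Use $z$ as a coordinate on $\ell$. Then $H=k\cdot v|_\ell$, where
$$k=|\alpha z+\beta|^{-2}$$
is harmonic on $\mathbf R^4$ away from its pole. Since $y$ is a critical point of $v|_\ell$,
$$k\,\Delta_0(v|_\ell)=\Delta_0H>0\qquad\text{at }y .$$
At a critical point, the sign of the Laplacian is unchanged by a conformal change of metric. As $\ell$ is totally geodesic, $\operatorname{Hess}_yv$ therefore has positive trace on $T_y\ell$. This contradicts the concavity of $E$. ∎

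**Remark 6.3.** It follows that the geometry of quaternionic lines in $\mathbf H^2$ is not of logarithmic type. We do not know whether logarithmic type is necessary, as well as sufficient, for an isotropic geometry to satisfy the conclusion of Theorem 5.3 on all strictly convex manifolds. Non-isotropic geometries are not treated here.
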